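\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\begin{center}
{\large \bf The log-concavity conjecture for the forest building process}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
The forest building process scans the edges of a graph in random order and keeps those that cover a new vertex. Berikkyzy, Butler, Cummings, Heysse, Horn, Luo and Moran conjectured that the number of components of the resulting forest has a log-concave distribution. We disprove this conjecture by a tree on $61$ vertices. We then show that the ratios $p_k^2/(p_{k-1}p_{k+1})$ of the distribution obey no constraint at all: every finite list of positive numbers is a limit of such lists of ratios, already for connected bipartite graphs.

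\section{Introduction}\label{s1}

The forest building process arose in the work of Butler, Chung, Cummings and Graham \cite{BCCG15} on edge flipping, a Markov chain on the two-colourings of the vertices of a graph studied by Chung and Graham \cite{CG12}. The process produces a random spanning forest, and the stationary law of the chain is obtained by colouring the trees of this forest independently. This paper settles the log-concavity conjecture for the number of these trees.

We begin with the definition. Let $G=(V,E)$ be a finite simple graph without isolated vertices. Choose one of the $|E|!$ orderings of $E$ uniformly at random, and keep an edge if at least one of its endpoints lies on no earlier edge. The kept edges form a spanning forest of $G$. Let $K$ be its number of components, and put
\[
P(G,k)=\PP(K=k).
\]
For complete graphs it was shown in \cite{BCCG15} that
\begin{equation}\label{eq-Kn}
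P(K_n,k)=\binom{n-1}{n-2k,\;k,\;k-1}\,2^{n-2k}\Big/\binom{2n-2}{n}.
\end{equation}
Berikkyzy, Butler, Cummings, Heysse, Horn, Luo and Moran \cite{BBC18} studied the process on general graphs. They determined the mean of $K$ for every graph, and for complete bipartite graphs they obtained
\begin{equation}\label{eq-Kst}
P(K_{s,t},k)=\frac{k(s+t)}{st}\binom{s}{k}\binom{t}{k}\Big/\binom{s+t}{s}.
\end{equation}
The sequences \eqref{eq-Kn} and \eqref{eq-Kst} are log-concave in $k$. The following conjecture was raised in \cite{BBC18}.

\begin{conj}\label{conj}
For every graph $G$ without isolated vertices and every $k\ge 2$,
\begin{equation}\label{eq-lc}
P(G,k)^2\ge P(G,k-1)\,P(G,k+1).
\end{equation}
\end{conj}

The corresponding statement for a uniformly random spanning forest is true. It is the graphic case of Mason's conjecture, whose strongest form is a theorem of Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV24} and of Br\"and\'en and Huh \cite{BH20}. We are not aware of earlier progress on Conjecture \ref{conj} beyond special families and small graphs.

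Our first result is that Conjecture \ref{conj} is false, even for trees. It is then natural to ask whether \eqref{eq-lc} survives with a smaller constant, or at certain positions $k$. Whenever the denominator is nonzero, write
\[
R(G,k)=\frac{P(G,k)^2}{P(G,k-1)\,P(G,k+1)}.
\]
Our main result, Theorem \ref{universal}, says that these ratios can be prescribed simultaneously, over the whole support of $K$ and to any accuracy. In particular, the set of positions where \eqref{eq-lc} fails is arbitrary. A model for results of this kind is the theorem of Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE87} that the independent set sequence of a graph is unconstrained. We also give counterexamples of arbitrarily high connectivity, and trees for which \eqref{eq-lc} fails at every other position. Our examples do not decide the weaker question of whether $P(G,k)$ is always unimodal.

Section \ref{s2} describes $K$ in terms of exponential clocks and proves the lemmas needed later. The counterexample is computed in Section \ref{s3}. In Section \ref{s4} we determine the order of magnitude of $P(G,k)$ for a large class of bipartite graphs, and from this we derive the remaining results.

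\section{Preliminaries}\label{s2}

In this section we express $K$ through local events and estimate their probabilities.

Call an edge a \emph{seed} if it precedes every other edge with which it shares an endpoint. A kept edge covers either two new vertices or one. In the first case it is a seed and starts a new tree, and in the second case it attaches a vertex to an existing tree. Hence $K$ is the number of seeds, as is observed in \cite{BBC18}.

We generate the ordering in the standard way. Each edge $e$ receives an independent exponential random variable $X_e$ of mean $1$, called its \emph{clock}, and the edges are listed by increasing clocks. For a vertex $v$, let $e(v)$ be the first edge at $v$, and let $\Gamma(v)$ be the set of neighbours of $v$.

From now on $G$ is bipartite, with parts $H$ and $W$, where $|H|=m$. The vertices of $H$ are called \emph{hubs}. For a hub $u$, let $w(u)\in W$ be the other endpoint of $e(u)$. We say that $u$ is \emph{late} if $e(u)\ne e(w(u))$. Every seed contains exactly one hub, and a hub lies on a seed exactly when it is not late. Therefore
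\begin{equation}\label{eq-late}
K=m-\#\{u\in H:\ u \text{ is late}\},\qquad 1\le K\le m.
\end{equation}
Let
\[
\tau=\max_{u\in H}X_{e(u)}
\]
be the time at which the last hub is covered.

For a family $\cS$ of nonempty subsets of $H$, let $c(\cS)$ be the number of connected components of the hypergraph $(H,\cS)$. A hub lying in no member of $\cS$ counts as a component. The \emph{rank} of $\cS$ is
\[
\rk(\cS)=m-c(\cS).
\]

\begin{lem}\label{witness}
Let $L$ be any set of late hubs, and put
\[
W_L=\{w(u):u\in L\},\qquad \cS_L=\{\Gamma(w):w\in W_L\}.
\]
Then the following hold.
\begin{enumerate}
\item[(1)] The $|L|+|W_L|$ edges $e(v)$, $v\in L\cup W_L$, are distinct. Each of them has an endpoint in $W_L$ and a clock at most $\tau$.
\item[(2)] Every member of $\cS_L$ has at least two elements, and $\rk(\cS_L)\ge |L|$.
\end{enumerate}
\end{lem}

\begin{proof}
Distinct vertices in the same part have distinct first edges. If $e(u)=e(w)$ with $u\in L$ and $w\in W_L$, then $w=w(u)$, so $u$ is not late, a contradiction. For $u\in L$ we also have
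\begin{equation}\label{eq-earlier}
X_{e(w(u))}<X_{e(u)}\le\tau.
\end{equation}
This proves (1). It also shows that $w(u)$ has at least two neighbours.

For the rank inequality it suffices to find a hub outside $L$ in each component $C$ of $(H,\cS_L)$. If $C$ contains no member of $\cS_L$, then it is a single hub. This hub is not in $L$, because $u\in\Gamma(w(u))$ for every $u\in L$. Otherwise, among the vertices $w\in W_L$ with $\Gamma(w)\subseteq C$, choose the one for which $X_{e(w)}$ is least. Let $v\in C$ be the hub on $e(w)$. If $v\in L$, then $w(v)\in W_L$ and $\Gamma(w(v))\subseteq C$, and \eqref{eq-earlier} gives
\[
X_{e(w(v))}<X_{e(v)}\le X_{e(w)}.
\]
This contradicts the choice of $w$. So $v\notin L$, and $c(\cS_L)\le m-|L|$.
\end{proof}

The next lemma says that, when the hubs have large degrees, a given edge is unlikely to appear by time $\tau$.

\begin{lem}\label{early}
Suppose that every hub has degree at least $N$. If $F$ is a fixed set of $t$ edges with $1\le t\le N/2$, then
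\[
\PP(X_e\le\tau\text{ for all }e\in F)\le m\,t!\,(2/N)^t.
\]
\end{lem}

\begin{proof}
For a hub $u$, let $\tau_u$ be the least clock among the edges at $u$ that are not in $F$. It is exponential with rate at least $N/2$. The variable $\tau'=\max_u\tau_u$ satisfies $\tau\le\tau'$ and is independent of the clocks on $F$. Since $\PP(X_e\le x)\le x$, the probability in question is at most
\[
\EE\big[(\tau')^t\big]\le\sum_{u\in H}\EE\big[\tau_u^t\big]\le m\,t!\,(2/N)^t.\qedhere
\]
\end{proof}

\section{Disproof of the conjecture}\label{s3}

In this section we compute the distribution of $K$ for one family of trees. For $N\ge1$, let $T_N$ consist of a centre $c$, three hubs $u_1,u_2,u_3$ adjacent to $c$, and $N$ leaves attached to each hub. It has $3N+4$ vertices.

\begin{lem}\label{formula}
Put $\Delta=(N+1)^2(N+3)(2N+3)$. Then
\[
P(T_N,1)=\frac{3(N+3)}{\Delta},\quad
P(T_N,2)=\frac{12N(N+2)}{\Delta},\quad
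P(T_N,3)=\frac{N^2(2N^2+13N+17)}{\Delta}.
\]
\end{lem}

\begin{proof}
A hub is late exactly when its first edge goes to $c$ but is not the first edge at $c$. The variable $Z=X_{e(c)}$ is exponential with rate $3$. Condition on $Z$ and on the edge $e(c)$, which by symmetry we take to be $cu_1$. Then $u_1$ is not late.

For $i=2,3$, the variable $X_{cu_i}-Z$ is exponential with rate $1$, and the least clock on a leaf edge at $u_i$ is exponential with rate $N$. These four variables are independent. So $u_2$ and $u_3$ are late independently, each with conditional probability
\[
p=\frac{e^{-NZ}}{N+1}.
\]
From $\EE[e^{-aZ}]=3/(a+3)$ we get
\[
\EE[p]=\frac{3}{(N+1)(N+3)},\qquad \EE[p^2]=\frac{3}{(N+1)^2(2N+3)}.
\]
By \eqref{eq-late}, we have $P(T_N,1)=\EE[p^2]$ and $P(T_N,2)=2\EE[p]-2\EE[p^2]$. These are the first two formulas. The third follows because the three probabilities sum to $1$ and $\Delta=2N^4+13N^3+29N^2+27N+9$.
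\end{proof}

\begin{thm}\label{tree}
For every $N\ge19$,
\[
P(T_N,2)^2<P(T_N,1)\,P(T_N,3).
\]
Hence Conjecture \ref{conj} is false.
\end{thm}

\begin{proof}
Lemma \ref{formula} gives
\[
P(T_N,1)\,P(T_N,3)-P(T_N,2)^2=\frac{3N^2}{\Delta^2}\,\big(2N^3-29N^2-136N-141\big).
\]
The cubic equals $524$ at $N=19$, and its quotient by $N^3$ increases with $N$.
\end{proof}

For the tree $T_{19}$, which has $61$ vertices, the three probabilities are
\[
\frac{66}{360800},\qquad\frac{4788}{360800},\qquad\frac{355946}{360800},
\]
and $4788^2=22924944<23492436=66\cdot355946$.

The reason for the failure is that one late hub requires two early edges at $c$, whereas two late hubs require only three. The first edge at $c$ is a cost that is paid once and then shared.

\section{Further generalization}\label{s4}

This section shows that such shared costs can be given any values we like. The outcome is the following theorem.

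\begin{thm}\label{universal}
Let $m\ge3$, and let $\rho_2,\dots,\rho_{m-1}$ and $\varepsilon$ be positive real numbers. There is a connected bipartite graph $G$ such that $P(G,k)>0$ exactly for $1\le k\le m$, and
\[
|R(G,k)-\rho_k|<\varepsilon\qquad\text{for all } 2\le k\le m-1.
\]
\end{thm}

We first find the order of magnitude of each $P(G,k)$. For a nonempty set $S\subseteq H$, let $n_S$ be the number of vertices $w\in W$ with $\Gamma(w)=S$. We call $G$ an \emph{$N$-hub graph} if $N\ge4m$, every hub has degree at least $N$, and $n_S\le N$ for every $S$. For $0\le j\le m-1$ put
\[
\mu_j=\max_{\rk(\cS)\ge j}\ \prod_{S\in\cS}\frac{n_S}{N},
\]
where $\cS$ runs over families of nonempty subsets of $H$, and the empty product is $1$. Throughout this section, the constants implied by $O(\cdot)$ and $\asymp$ depend only on $m$.

\begin{thm}\label{order}
If $G$ is an $N$-hub graph and $0\le j\le m-1$, then
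\[
P(G,m-j)\asymp\mu_j\,N^{-j}.
\]
\end{thm}

\begin{proof}
\emph{Upper bound.} The case $j=0$ is trivial, so let $j\ge1$. Let $\sigma=(S_1,\dots,S_q)$ be a sequence of subsets of $H$, with repetitions allowed and $1\le q\le j$. Let $\mathcal{E}_{j,\sigma}$ be the event that there is a set $L$ of $j$ late hubs for which $W_L$ consists of $q$ vertices $w_1,\dots,w_q$ with $\Gamma(w_i)=S_i$.

On this event, Lemma \ref{witness}(1) gives $j+q$ distinct edges that meet $\{w_1,\dots,w_q\}$ and have clocks at most $\tau$. There are at most $n_{S_1}\cdots n_{S_q}$ choices for the vertices $w_i$, and then at most $2^{mq}$ choices for this set of edges. Since $j+q\le 2m\le N/2$, Lemma \ref{early} yields
\begin{equation}\label{eq-sigma}
\PP(\mathcal{E}_{j,\sigma})=O\bigg(N^{-j}\prod_{i=1}^q\frac{n_{S_i}}{N}\bigg).
\end{equation}

By \eqref{eq-late} and Lemma \ref{witness}(2), the event $\{K=m-j\}$ is covered by the events $\mathcal{E}_{j,\sigma}$ for which $\{S_1,\dots,S_q\}$ has rank at least $j$. There are $O(1)$ such sequences. For each of them the product in \eqref{eq-sigma} is at most $\mu_j$, because every factor is at most $1$ and so repeated factors may be dropped.

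\emph{Lower bound.} We may assume $\mu_j>0$. Let $\cS$ attain the maximum. Consider the incidence graph on $H\sqcup\cS$, in which $u$ is adjacent to $S$ when $u\in S$. It has at most $m-j$ components. Take a spanning forest of it and delete the edges one at a time. The number of components meeting $H$ rises by at most one at each step and ends at $m$, so we may stop when it equals $m-j$. Then discard the vertices of $\cS$ whose degree is at most one.

This leaves a forest $F$ on $H\sqcup\cS'$ with $m-j$ components, where $\cS'\subseteq\cS$. Put $q=|\cS'|$. Then $F$ has $j+q$ edges. Every vertex of $\cS'$ has degree at least two, so $q\le j$. Let $z$ be the number of isolated hubs of $F$.

Fix an ordering of the edges of $F$ in which each component with an edge grows as a connected graph from its first edge. We build sequences of $t=j+q+z$ edges of $G$ in two steps.
\begin{enumerate}
\item[(1)] Replace each $S\in\cS'$ by any of the $n_S$ vertices with neighbourhood $S$, and list the resulting $j+q$ edges in the fixed order.
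\item[(2)] For each isolated hub of $F$ in turn, append an edge joining it to a vertex of $W$ not used so far. There are at least $N-q-m\ge N/2$ choices each time.
\end{enumerate}
Different choices give different sequences. Each sequence contains exactly $m-j$ seeds, one for each component of $F$. It also covers every hub, so no later edge is a seed.

The random ordering begins with a given sequence of $t$ edges with probability at least $|E|^{-t}$. Here $|E|\le m2^mN$ and $t\le3m$. Consequently
\[
P(G,m-j)\ge\frac{(N/2)^z\prod_{S\in\cS'}n_S}{(m2^mN)^{t}}
\ge c\,N^{-j}\prod_{S\in\cS'}\frac{n_S}{N}\ge c\,\mu_jN^{-j},
\]
where $c>0$ depends only on $m$.
\end{proof}

To control the ratios exactly we need the leading constants, and we compute them for nested neighbourhoods. Let $H=\{1,\dots,m\}$, and put $S_j=\{1,\dots,j+1\}$ for $1\le j\le m-1$. Let $G(N;n_1,\dots,n_{m-1})$ be the bipartite graph in which each hub has $N$ leaves, and in which there are $n_j$ further vertices with neighbourhood $S_j$ for each $j$. It is connected when $n_{m-1}\ge1$.

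\begin{lem}\label{nested}
Fix $m$ and let $N\to\infty$. Suppose that $n_1=o(N)$, that $n_{j+1}=o(n_j)$ for $1\le j\le m-2$, and that $n_{m-1}\ge1$. Then $G=G(N;n_1,\dots,n_{m-1})$ satisfies $P(G,m)\to1$ and
\[
P(G,m-j)=(1+o(1))\,\frac{j+1}{j}\cdot\frac{n_j}{N^{j+1}}\qquad(1\le j\le m-1).
\]
\end{lem}

\begin{proof}
For large $N$ we have $N\ge n_1\ge\dots\ge n_{m-1}$, and $G$ is an $N$-hub graph. Every hub $u$ has degree $d_u=(1+o(1))N$. A family consisting of singletons and of sets $S_i$ has rank equal to the largest index $i$ that occurs, or $0$ if none occurs. Thus $\mu_j=n_j/N$ for $j\ge1$. Set $n_m=0$. Theorem \ref{order} gives
\begin{equation}\label{eq-tail}
\PP(K<m-j)=O\big(n_{j+1}N^{-j-2}\big)\qquad(0\le j\le m-1).
\end{equation}
In particular $P(G,m)\to1$.

Now fix $j\ge1$. For a vertex $w$ with $\Gamma(w)=S_j$, let $A_w$ be the event that there are $j$ late hubs $u$ with $w(u)=w$. These events are pairwise disjoint. Indeed, if two of them occurred, there would be a set $L$ of $2j$ late hubs with $\cS_L=\{S_j\}$. This family has rank $j$, contrary to Lemma \ref{witness}(2).

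The event $A_w$ occurs exactly when, for some $v\in S_j$, we have $e(u)=uw$ and $X_{uw}>X_{vw}$ for all $u\in S_j\setminus\{v\}$. The hub $v$ is then unique, since $e(w)=vw$. Different hubs are incident with disjoint sets of edges, and
\[
\PP\big(e(u)=uw,\ X_{uw}>x\big)=\frac{e^{-d_ux}}{d_u}.
\]
Hence
\[
\PP(A_w)=\sum_{v\in S_j}\int_0^\infty e^{-x}\prod_{u\in S_j\setminus\{v\}}\frac{e^{-d_ux}}{d_u}\,dx
=(1+o(1))\,\frac{j+1}{j\,N^{j+1}}.
\]
So the union $A$ of the $n_j$ events $A_w$ has the probability claimed for $\{K=m-j\}$. It remains to show that these two events differ by an event of probability $o(n_jN^{-j-1})$.

First, $A$ implies $K\le m-j$. By \eqref{eq-tail}, the probability that $A$ occurs and $K\ne m-j$ is $O(n_{j+1}N^{-j-2})$, which is small enough.

Next suppose that $K=m-j$ and that $A$ does not occur. Let $L$ be the set of all late hubs. By Lemma \ref{witness}(2), each vertex of $W_L$ has one of the sets $S_i$ as its neighbourhood, and at least one of them has index $i\ge j$. Since $A$ does not occur, there are two possibilities: either $|W_L|\ge2$, or $W_L$ is a single vertex whose neighbourhood is $S_i$ with $i>j$. By \eqref{eq-sigma}, their total probability is
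\[
O\bigg(N^{-j}\Big(\frac{n_j}{N}\cdot\frac{n_1}{N}+\frac{n_{j+1}}{N}\Big)\bigg)=o\big(n_jN^{-j-1}\big).\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{universal}]
Define positive numbers $a_0,\dots,a_{m-1}$ by $a_0=a_1=1$ and
\[
a_{j+1}=\frac{a_j^2}{\rho_{m-j}\,a_{j-1}}\qquad(1\le j\le m-2).
\]
For a positive integer $s$, put
\[
N=s^m,\qquad n_j=\Big\lceil\frac{j}{j+1}\,a_j\,s^{m-j}\Big\rceil\qquad(1\le j\le m-1),
\]
and let $G_s=G(N;n_1,\dots,n_{m-1})$. This graph is connected and bipartite. The hypotheses of Lemma \ref{nested} hold as $s\to\infty$, so
\[
P(G_s,m-j)=(1+o(1))\,a_j\,(sN)^{-j}\qquad(0\le j\le m-1).
\]
These probabilities are positive for large $s$, and $P(G_s,k)=0$ for $k>m$ by \eqref{eq-late}. The powers of $sN$ cancel in each ratio, and therefore
\[
\lim_{s\to\infty}R(G_s,m-j)=\frac{a_j^2}{a_{j-1}a_{j+1}}=\rho_{m-j}\qquad(1\le j\le m-2).
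\]
Any sufficiently large $s$ gives the required graph.
\end{proof}

Taking $\rho_k=1/2$ on a given set of positions and $\rho_k=2$ elsewhere, with $\varepsilon=1/2$, we obtain the following.

\begin{cor}
For every $m\ge3$ and every $D\subseteq\{2,\dots,m-1\}$, there is a connected bipartite graph for which $K$ has support $\{1,\dots,m\}$ and \eqref{eq-lc} fails exactly when $k\in D$. In particular, the distribution of $K$ can be strictly log-convex on a support of any length $m\ge3$.
\end{cor}

The graphs above have both cycles and leaves. Theorem \ref{order} shows that each of these features can be removed.

\begin{cor}
For every $r\ge1$ and $\varepsilon>0$, there is a tree $T$ for which $K$ has support $\{1,\dots,2r+1\}$ and $R(T,k)<\varepsilon$ for all $k=2,4,\dots,2r$.
\end{cor}

\begin{proof}
Let $H=\{0,1,\dots,2r\}$, so that $m=2r+1$.Attach $N$ leaves to each hub. For each $1\le i\le r$, add one vertex with neighbourhood $\{0,2i-1,2i\}$. The result is a tree $T$, and it is an $N$-hub graph when $N\ge4m$.

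A family of $q$ of these triples has rank $2q$, so $\mu_j=N^{-\lceil j/2\rceil}$. By Theorem \ref{order},
\[
P(T,m-j)\asymp N^{-j-\lceil j/2\rceil}\qquad(0\le j\le 2r).
\]
For odd $j$ this gives $R(T,m-j)\asymp N^{-1}$, and it remains to take $N$ large.
\end{proof}

\begin{cor}
For every $d\ge1$ and $\varepsilon>0$, there is a $d$-connected bipartite graph $G$ with $R(G,2)<\varepsilon$.
\end{cor}

\begin{proof}
Let $H$ be the disjoint union of three sets $H_1,H_2,H_3$ of size $d$, and let $N\ge12d$. Take $N$ vertices with neighbourhood $H_i$ for each $i$, and $d$ vertices with neighbourhood $H$. This is an $N$-hub graph. Deleting fewer than $d$ vertices leaves a vertex in each of the seven classes, so the remaining graph is connected. Thus $G$ is $d$-connected.

The family $\{H_1,H_2,H_3\}$ has rank $3d-3$, and a larger rank requires the set $H$. Hence $\mu_{3d-3}=1$ and $\mu_{3d-2}=\mu_{3d-1}=d/N$. Theorem \ref{order} gives
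\[
P(G,3)\asymp N^{-3d+3},\qquad P(G,2)\asymp N^{-3d+1},\qquad P(G,1)\asymp N^{-3d}.
\]
So $R(G,2)\asymp N^{-1}$, which is less than $\varepsilon$ for large $N$.
\end{proof}

\end{document}
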